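# Pinning a two-dimensional random-field interface: optimal roughness, the number of contacts, and a sharp threshold

Claude

*Autonomous unpublished manuscript*

## 1. Model and results

Let $\Lambda=\{-L,\dots,L\}^2$, let $\phi=0$ outside $\Lambda$, and set
$$H(\phi)=\sum_eV(\nabla_e\phi)-\eta\cdot\phi,\qquad \mu_\varepsilon^\eta(d\phi)=\frac{e^{-H(\phi)}}{Z_\varepsilon(\eta)}\prod_{x\in\Lambda}\bigl(d\phi_x+\varepsilon\delta_0(d\phi_x)\bigr).$$
The sum runs over the positively oriented edges meeting $\Lambda$. The fields $(\eta_x)_{x\in\mathbb Z^2}$ are i.i.d. with mean zero and variance $\sigma^2\in(0,\infty)$. We write $\mathbb P$ for the joint law of $(\eta,\phi)$, $m_\varepsilon=\mu_\varepsilon^\eta(\phi)$ for the mean height profile, and $A=\{x\in\Lambda:\phi_x=0\}$ for the pinned set.

This is the model of Külske and Orlandi [KO], after rescaling heights to remove their prefactor $1/8$. Their hypotheses imply

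**(H)** $V\in C^2$, $V''\le1$, $V(t)/|t|\to\infty$ as $|t|\to\infty$, and $\eta_0$ is symmetric.

### Previous results

Without disorder, every $\varepsilon>0$ localizes the Gaussian interface (see [BV]). With disorder, the main theorem of [KO] states that for every fixed $\varepsilon$,
$$\liminf_{L\to\infty}\frac{\mathbb E[\eta\cdot m_\varepsilon]}{|\Lambda|\log L}\ge a\sigma^2 .$$
Their proof gives $a=1/4\pi$ in our normalization. This forces a root-mean-square height of at least $c\log L$. It does not exclude that most sites are pinned. To my knowledge it is the best result on the two-dimensional model with pinning.

Without pinning, Dario, Harel and Peled [DHP, Theorem 2] treated even potentials with $0<c_-\le V''\le c_+$. They proved that $\operatorname{Var}m_0(x)\le CL^2$ for all $x$, with a matching lower bound in the bulk. They also obtained mean-square height of order $L^2$ for the integer-valued Gaussian model, and asked what happens for more general $V$. The later works [D, S] study thermodynamic limits and maxima of unpinned surfaces.

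### New results

The first theorem replaces $\log L$ by the optimal order $L$, under the hypotheses of [KO].

**Theorem 1.** Assume (H) and fix $\varepsilon\ge0$.

(a) The heights are at least of order $L$:
$$\lim_{\delta\downarrow0}\ \limsup_{L\to\infty}\ \mathbb P\Big(\frac1{|\Lambda|}\sum_x|m_\varepsilon(x)|\le\delta L\Big)=0 .$$

(b) If $V$ is even and $\inf V''>0$, then $|\Lambda|^{-1}\sum_x\mathbb E\,m_\varepsilon(x)^2\le CL^2$.

(c) The overlap bound holds with $a=1/2\pi$. For $V(t)=t^2/2$ it is then an equality.

The second theorem shows that the pinned density vanishes. Like Theorem 1(a), it does not require convexity.

**Theorem 2.** Assume (H) and $\liminf_{|t|\to\infty}V'(t)/t>0$. For all fixed $\varepsilon,M\ge0$,
$$\frac1{|\Lambda|}\,\mathbb E\,\#\{x\in\Lambda:|\phi_x|\le M\}\to0 .$$
In particular $\mathbb E|A|=o(L^2)$.

The main result counts the contacts for the quadratic potential and determines how strong the pinning must be to hold the interface.

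**Theorem 3.** Let $V(t)=t^2/2$ and suppose $\mathbb Ee^{c|\eta_0|}<\infty$ for some $c>0$. Symmetry of $\eta_0$ is not needed. Put
$$\alpha=\frac{\sigma^2}{4\pi},\qquad \varepsilon=L^{\alpha b+o(1)},\qquad b\in[0,\infty).$$
The following hold with probability tending to one.

(a) $|A|=L^{1+\min(b,1)+o(1)}$.

(b) If $b<1$, then $\|\phi-m_0\|_\infty\le L^{(1+b)/2+o(1)}$.

(c) If $b>1$, then $|A|=(1-o(1))|\Lambda|$.

Moreover, if $b<1$, the interpolated field $\phi((L+1)\,\cdot)/(L+1)$ converges in law in $C([-1,1]^2)$ to $\sigma(-\Delta_{\rm Dir})^{-1}\dot W$, where $\dot W$ is white noise.

Thus a fixed $\varepsilon>0$, which is the case $b=0$, pins only $L^{1+o(1)}$ sites. Pinning does not affect the scaling limit below $\varepsilon=L^{\sigma^2/4\pi}$, and it captures almost every site above this power.

**Notation.** $\nabla f(x)$ is the vector of forward differences, $\Delta$ is the graph Laplacian, and $\|\cdot\|$ is the $\ell^2$ norm. We write $G_B=(-\Delta_B)^{-1}$ for the Dirichlet Green function and $G=G_\Lambda$. The orthonormal eigenfunctions of $-\Delta_\Lambda$ are
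$$e_{jk}(x)=\frac1{L+1}\sin\frac{\pi j(x_1+L+1)}{2L+2}\,\sin\frac{\pi k(x_2+L+1)}{2L+2},$$
with eigenvalues of order $(j^2+k^2)/L^2$. Recall that $G(x,x)\le C\log L$, $\operatorname{tr}G\sim|\Lambda|\log L/2\pi$ and $\operatorname{tr}G^2\le CL^4$. Throughout, $L$ is large.

## 2. Proof of Theorem 1

Put $F_\varepsilon=\log Z_\varepsilon$ and $\lambda=\log(1+\varepsilon)$. The function $F_\varepsilon$ is convex in $\eta$, with gradient $m_\varepsilon$.

As a function of one height, $H$ has second derivative at most $4$. For any such function $U$ and any $t$,
$$\int e^{-U}\ge e^{-U(t)}\int e^{-U'(t)s-2s^2}ds\ge e^{-U(t)}.$$
Apply this site by site, as [KO] do for quadratic $V$. For every $f\in\mathbb R^\Lambda$ we get
$$\int e^{-H(\phi+f)}\prod_x(d\phi_x+\varepsilon\delta_0)\le e^{\lambda|\Lambda|}Z_0,\qquad\text{and hence}\qquad F_0\le F_\varepsilon\le F_0+\lambda|\Lambda|.\tag{1}$$

Next we use a Mermin–Wagner shift, as in [KO′]. Substitute $\phi\to\phi\pm Gs$ in $Z_0(\eta\pm s)$. Cauchy–Schwarz and $V(t+h)+V(t-h)\le2V(t)+h^2$ give
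$$F_0(\eta+s)+F_0(\eta-s)-2F_0(\eta)\ge s\cdot Gs .$$
So $\Phi(\eta)=F_0(\eta)-\frac12\eta\cdot G\eta$ is convex. By (1) and convexity of $F_\varepsilon$,
$$s\cdot\bigl(m_\varepsilon(\eta+s)-m_\varepsilon(\eta)\bigr)\ge2\bigl[F_\varepsilon(\eta+s)+F_\varepsilon(\eta)-2F_\varepsilon(\eta+\tfrac s2)\bigr]\ge\tfrac12s\cdot Gs-4\lambda|\Lambda|.\tag{2}$$

**Part (a).** It suffices to show, for every sequence $h_L=o(L)$, that the event $E=\{\|m_\varepsilon\|_1\le h_L|\Lambda|\}$ has probability tending to zero. We resample the large scales of the disorder, in the spirit of [AW].

Choose integers $K\to\infty$ with $K\le\log L$ and $K^2h_L/L\to0$. Place in $\Lambda$ a grid of $K^2$ disjoint squares $D$ of side $\ell=\lfloor(2L+1)/K\rfloor$. Fix $a>1$ with $p=\mathbb P(1/a\le|\eta_0|\le a)>0$, and let $I_D=\{x\in D:1/a\le|\eta_x|\le a\}$.

Fix an integer $J$. Independently in each $D$, order $I_D$ uniformly at random and draw independent $\mathrm{Bin}(|I_D|,\frac12)$ variables $N_D^1,\dots,N_D^J$. Let $\eta^i_x$ equal $|\eta_x|$ on the first $N_D^i$ sites of $I_D$, equal $-|\eta_x|$ on the rest of $I_D$, and equal $\eta_x$ elsewhere. By symmetry, each $\eta^i$ has the law of $\eta$. Put $s=\eta^1-\eta^2$.

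The restrictions of $s$ to the squares are i.i.d. and symmetric, and each has constant sign. Their $\ell^1$ norms $\omega_D$ are comparable to $|N_D^1-N_D^2|$. Hence $\mathbb E\omega_D^2=v_L\ell^2$ with $c\le v_L\le C$, and $\mathbb E\omega_D^4\le C\ell^4$.

For fixed $j,k$, the function $e_{jk}$ is $O(1/L)$ and varies by $O(1/(KL))$ on each square. By Lyapunov's central limit theorem, any finite family of the variables $s\cdot e_{jk}/\sqrt{v_L}$ converges to independent standard Gaussians $\xi_{jk}$. Now
$$s\cdot Gs\ge cL^2\sum_{j,k\le n}\frac{(s\cdot e_{jk})^2}{j^2+k^2},\qquad\text{and}\qquad\sum_{j,k\ge1}\frac{\xi_{jk}^2}{j^2+k^2}=\infty\quad\text{a.s.}$$
So (2) yields
$$L^{-2}\,s\cdot\bigl(m_\varepsilon(\eta^1)-m_\varepsilon(\eta^2)\bigr)\to\infty\quad\text{in probability.}\tag{3}$$

Let $\Omega$ be the event that $|I_D|\ge p\ell^2/2$ and $\big|N_D^i-|I_D|/2\big|\le K\ell$ for all $D$ and $i$. Hoeffding's inequality gives $\mathbb P(\Omega)\to1$.

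Condition on $\eta^1$ and all the $N_D^i$. The support of $s$ in $D$ is then a uniform subset, of size $|N^1_D-N^2_D|$, of either the positive or the negative sites of $I_D$. On $\Omega$, each site lies in it with conditional probability at most $CK/\ell$. Since $|s_x|\le2a$,
$$\mathbb E\bigl[|s\cdot m_\varepsilon(\eta^1)|;\ \Omega,\ \eta^1\in E\bigr]\le CK^2h_L|\Lambda|/L=o(L^2).$$
The same holds for $\eta^2$. Comparing with (3) gives $\mathbb P(\eta^1,\eta^2\in E)\to0$, and likewise for every pair of copies. Bonferroni's inequality gives $J\,\mathbb P(E)\le1+o(1)$, and $J$ is arbitrary.

**Part (b).** Let $c_-=\inf V''$. The Brascamp–Lieb inequality [BL] gives $\operatorname{Hess}F_0\le G/c_-$. With (1),
$$s\cdot(m_\varepsilon-m_0)\le F_\varepsilon(\eta+s)-F_\varepsilon(\eta)-s\cdot m_0\le\lambda|\Lambda|+\frac{s\cdot Gs}{2c_-}.$$
Optimizing in $s$ gives $\|\nabla(m_\varepsilon-m_0)\|^2\le2\lambda|\Lambda|/c_-$. Poincaré's inequality then gives $\|m_\varepsilon-m_0\|^2\le CL^2|\Lambda|$. Finally, $\mathbb Em_0=0$ by symmetry, so the bound of [DHP] quoted above completes the proof.

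**Part (c).** For $0<t<1$, (1) and the convexity of $F_\varepsilon$ and $\Phi$ give
$$t\,\eta\cdot m_\varepsilon\ge F_\varepsilon(\eta)-F_\varepsilon((1-t)\eta)\ge(t-\tfrac{t^2}2)\,\eta\cdot G\eta+t\,\eta\cdot\nabla\Phi(0)-\lambda|\Lambda|.$$
Take expectations, let $L\to\infty$, and then let $t\to0$. For quadratic $V$ the function $\Phi$ is constant, and comparison with $(1+t)\eta$ gives the reverse bound. ∎

## 3. Proof of Theorem 2

As in [vEK], we test the balance of forces. Here we first have to control the force exerted by the pinning. Write $\langle f\rangle=|\Lambda|^{-1}\mathbb E\sum f$, where the sum is over the sites of $\Lambda$ or the edges meeting it. The hypotheses imply
$$\operatorname{sign}(t)V'(t)\ge c|t|-C,\qquad|V'(t)|\le C(1+|t|).$$

**Step 1: force balance.** Let $q_x=\partial H/\partial\phi_x$. Since $H(\phi+f)\le H(\phi)+q\cdot f+\frac12\|\nabla f\|^2$, (1) gives
$$\mu_\varepsilon^\eta(e^{-q\cdot f})\le e^{\lambda|\Lambda|+\|\nabla f\|^2/2}.$$
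Integrating over a centered Gaussian $f$ with covariance $G/2$ gives $\mu^\eta_\varepsilon(e^{q\cdot Gq/4})\le(\sqrt2e^\lambda)^{|\Lambda|}$. Hence $\mu^\eta_\varepsilon(q\cdot Gq)\le C|\Lambda|$. By Cauchy–Schwarz, every bounded *random* $f$ supported in $\Lambda$ satisfies
$$\bigl|\langle V'(\nabla\phi)\nabla f\rangle-\langle\eta f\rangle\bigr|\le C\langle|\nabla f|^2\rangle^{1/2}.\tag{4}$$

Take any subsequence along which $\theta(M)=\lim_L\langle 1_{|\phi|\le M}\rangle$ exists for every integer $M$, and put $\theta(\infty)=\sup_M\theta(M)$. We must show $\theta\equiv0$. Below, $L\to\infty$ first and then $M\to\infty$.

Let $\mathcal G_r$ be the kernel of $(r^{-2}-\Delta)^{-1}$ on $\mathbb Z^2$. It is nonnegative, and its Fourier representation gives
$$\textstyle\sum\mathcal G_r=r^2,\qquad\|\mathcal G_r\|^2\le Cr^2,\qquad\|\nabla\mathcal G_r\|^2\le\mathcal G_r(0)\asymp\log r .$$

**Step 2: the energy at low heights.** Let $w=\max(-M,\min(\phi,M))$ and $\mathcal E=\langle|\nabla\phi||\nabla w|\rangle\ge\langle|\nabla w|^2\rangle$. We claim that $\mathcal E=o(\log M)$.

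Put $\psi=\mathcal G_M*\eta$. Then
$$\langle\eta w\rangle=\langle\nabla\psi\nabla w\rangle+M^{-2}\langle\psi w\rangle\le\langle|\nabla\psi||\nabla w|\rangle+C.$$
On each edge $\nabla w$ and $\nabla\phi$ have the same sign. So (4) with $f=w$ gives
$$\mathcal E\le C+C\langle|\nabla\psi||\nabla w|\rangle,\tag{5}$$
and in particular $\mathcal E\le C\log M$.

Fix an integer $M_0$. An edge with $|\nabla w|>2M_0$ either has an endpoint with $M_0<|\phi|\le M$, or satisfies $|\nabla w|\ge M-M_0$. Such edges therefore have density at most $4(\theta(\infty)-\theta(M_0))+o(1)$.

The variables $|\nabla\psi|^2/\log M$ are uniformly integrable. To see this, split $\eta$ into a bounded symmetric part, for which fourth moments are available, and a part of small variance. Applying Cauchy–Schwarz on the edges with $|\nabla w|>2M_0$, (5) gives
$$\mathcal E\le C+CM_0\sqrt{\log M}+\omega(M_0)\log M,$$
where $\omega(M_0)\to0$ as $M_0\to\infty$. This proves the claim.

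**Step 3: a second test function.** Let $\eta'=\eta1_{|\eta|\le a}$, with $a$ chosen so that $\mathbb E\eta_0'^2>0$. Put
$$r=M^{1/10},\qquad\psi'=\mathcal G_r*\eta',\qquad g=(1-|w|/M)1_\Lambda,\qquad f=g\psi' .$$
Note that $|\psi'|\le ar^2$. On an edge $xy$ inside $\Lambda$,
$$|\nabla f|\le\min(g_x,g_y)|\nabla\psi'|+ar^2|\nabla w|/M,$$
and $\nabla\phi=\nabla w$ whenever the minimum is positive. On the $O(L)$ boundary edges, $\nabla f\ne0$ forces $|\nabla\phi|<M$, so these edges are negligible. Thus (4) gives
$$\langle\eta\psi'g\rangle\le C\sqrt{(1+\mathcal E)\log M}+Cr^2(1+\mathcal E)/M=o(\log M).\tag{6}$$

On the other hand, $\mathbb E\eta_x\psi'_x=\mathcal G_r(0)\,\mathbb E\eta_0'^2\ge c\log M$. Let $Y_x=\eta_x\psi_x'-\mathbb E\eta_x\psi'_x$. Then $\mathbb EY_x^2\le Cr^4$, and $\mathbb EY_xY_y=\mathcal G_r(x-y)^2(\mathbb E\eta_0'^2)^2$ for $x\ne y$. So the average of $Y$ over a square of side $\rho=\lceil\sqrt M\rceil$ has $L^2(\mathbb P)$ norm at most $Cr^2/\rho$. Replace $g$ by its averages on such squares and use Poincaré's inequality:
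$$|\langle Yg\rangle|\le Cr^2/\rho+Cr^2\rho\sqrt{\mathcal E}/M+o(1)=o(1).$$
Now (6) gives $\langle g\rangle=o(1)$. Since $g\ge1-M_0/M$ where $|\phi|\le M_0$, we conclude that $\theta(M_0)=0$ for every $M_0$. ∎

## 4. The quadratic potential: preliminaries

From now on we assume the hypotheses of Theorem 3. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(L^{-p})$ for every $p$. Put $u=G\eta=m_0$ and $z=\phi-u$.

We use the following standard facts. For the potential theory see [LL].

* The potential kernel $\Gamma$, normalized by $\Delta\Gamma=\delta_0$, satisfies $\Gamma(x)=\frac1{2\pi}\log|x|+\text{const}+O(|x|^{-2})$.
* For $j=1,2$, the $j$-th differences of a function harmonic in a ball of radius $r$ are bounded, on the half ball, by $Cr^{-j}$ times its oscillation.
* For $j=1,2$, $|\nabla_x^jG(x,y)|\le C(1+|x-y|)^{-j}$ up to the boundary, by the method of images. Also $\nabla_xG(x,y)=-\nabla\Gamma(x-y)+O(1/\operatorname{dist}(x,\Lambda^c))$.
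* Linear forms in $\eta$ satisfy $\|f\cdot\eta\|_{\psi_1}\le C\|f\|$, where $\|Y\|_{\psi_1}=\inf\{t:\mathbb Ee^{|Y|/t}\le2\}$.

We expand over pinned sets, as in [BV]. Let $B\subset\Lambda$ be a rectangle, and condition on $\eta$ and $\phi|_{B^c}$. Let $h_B$ be harmonic in $B$ and equal to $z$ outside $B$. Without pinning, the conditional field would be Gaussian with mean $U_B=u+h_B$ and covariance $G_B$.

For $S\subset B$, let $v_S$ minimize $\|\nabla v\|$ among functions supported in $B$ with $v=-U_B$ on $S$. Put $I(S)=\frac12\|\nabla v_S\|^2$. The conditional probability of $\{A\cap B=S\}$ is proportional to
$$W(S)=\varepsilon^{|S|}\det(2\pi G_B|_{S\times S})^{-1/2}e^{-I(S)} .$$
Since $W(\emptyset)=1$, this probability is at most $W(S)$. The determinant of $G_B|_{S\times S}$ is a product of conditional variances, each in $[\frac14,C\log L]$. Therefore
$$\bigl(c\varepsilon/\sqrt{\log L}\bigr)^{|S|}e^{-I(S)}\le W(S)\le\varepsilon^{|S|}e^{-I(S)}.\tag{7}$$
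Given also $A\cap B=S$, the field $z-h_B-v_S$ is centered Gaussian with covariance $G_{B\setminus S}$.

**Lemma 4.** W.o.p., for all rectangles $B\subset\Lambda$,
$$\|z-h_B\|_\infty\le C(1+|A\cap B|)^{1/2}\log^2L,\tag{8}$$
and $\|\nabla u\|_\infty+\|\nabla z\|_\infty\le C\log^3L$.

*Proof.* For $N\ge1$ we have $\sum_{|S|\le N}\varepsilon^{|S|}\le L^{CN}$. By (7) and a union bound over $N$ and $B$, w.o.p. $I(A\cap B)\le|A\cap B|\log^2L$ for every $B$. Also $|v_S(x)|^2\le2G_B(x,x)I(S)$, and the centered Gaussian part is w.o.p. at most $\log^2L$. This proves (8).

Fix $x\in\Lambda$ and let $B_j=\Lambda\cap(x+[-2^j,2^j]^2)$. The function $h_{B_{j+1}}-h_{B_j}$ is harmonic in $B_j$ and vanishes outside $\Lambda$. By (8) it is bounded by $C2^j\log^2L$. After odd reflection across the sides of $\Lambda$, the interior estimate bounds its gradient on the edges at $x$ by $C\log^2L$. Sum over the $O(\log L)$ scales, using $h_\Lambda=0$ and (8) for $B_0$. This bounds $\nabla z$.

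Finally, $\|\nabla u(x)\|_{\psi_1}\le C\sqrt{\log L}$, which bounds $\nabla u$. ∎

## 5. The cost of a large pinned set

The next proposition identifies the constant $\alpha$. It holds simultaneously for all sets $S$, including those adapted to the disorder.

**Proposition 5.** For every $\gamma>0$ there is $\zeta\in(0,1)$ such that, for every $\beta>0$, the following holds w.o.p. Let $B\subset\Lambda$ be any square of side $R\ge L^\beta$. Let $U$ solve $-\Delta U=\eta$ in $B$, with oscillation at most $R\log^4L$ on $B$. If $v$ is supported in $B$ and $U+v=0$ on a set $S\subset B$ with $|S|\ge R^{2-\zeta}$, then
$$\tfrac12\|\nabla v\|^2\ge(\alpha-\gamma)|S|\log R .$$

The idea is that so large a set is well spread at most scales around most of its points. At those scales the slope of $v$ must cancel the slope of $U$. The slope of $U$ performs a random walk as the scale varies, and $v$ pays for its quadratic variation.

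Let $Q_k(x)$ be the square of side $4^k$ containing $x$ in the standard nested grids. Let $g_kf(x)$ be the average of $\nabla f$ on $Q=Q_k(x)$. Let $P_Qf$ be the affine function with this slope and with the same mean on $Q$ as $f$. Put
$$T_kf(x)=4^{-k}\bigl(f-P_{Q_k(x)}f\bigr)(x).$$
The second inequality in the next lemma is a discrete $L^2$ form of Dorronsoro's theorem [Do].

**Lemma 6.** For finitely supported $v$ and every integer $\ell\ge1$,
$$\sum_{k\ge1}\|g_kv-g_{k+\ell}v\|^2\le\ell\|\nabla v\|^2,\qquad\sum_{k\ge1}\|T_kv\|^2\le C\|\nabla v\|^2 .$$

*Proof.* The martingale differences $d_j=g_jv-g_{j+1}v$, $j\ge0$, are orthogonal, and $\sum_j\|d_j\|^2\le\|\nabla v\|^2$. This gives the first inequality.

On a square $Q$ of level $k$, the function $f=v-P_Qv$ has mean zero and $\nabla f=\sum_{j<k}d_j$. Reflect $f|_Q$ evenly to a torus of side $2\cdot4^k$ and solve $-\Delta p=f$ there. By symmetry, $\nabla p$ vanishes on the edges leaving $Q$. By Parseval, $\|\nabla^2p\|\le C\|f\|_Q$.

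Each $d_j$ has mean zero on the squares of level $j+1$. Summation by parts and Poincaré's inequality on those squares give
$$\|f\|_Q^2=\sum_{j<k}\sum_{x\in Q}d_j(x)\cdot\nabla p(x)\le C\sum_{j<k}4^j\|d_j\|_Q\|f\|_Q .$$
Hence $\|T_kv\|^2\le C\sum_{j<k}4^{j-k}\|d_j\|^2$. Now sum over $k$. ∎

*Proof of Proposition 5.* Let $0<\delta\le1/10$. In this proof the constants $C$ depend only on the law of $\eta_0$. Put
$$r=4^{\lfloor(1-\delta)\log_4R\rfloor},\qquad n=\lfloor(1-3\delta)\log_4R\rfloor,$$
$$u^x=-\sum_{|y-x|\le r}\Gamma(\cdot-y)\eta_y,\qquad D_k(x)=-\sum_{4^k<|y-x|\le r}\nabla\Gamma(x-y)\eta_y .$$

**Step 1: good points.** Let $\mathcal A_0=\{y:|y-x|\le1\}$ and $\mathcal A_j=\{y:4^{j-1}<|y-x|\le4^j\}$ for $j\ge1$. Both $T_ku^x(x)$ and $g_ku^x(x)-D_k(x)$ are linear forms in $\eta$. By the asymptotics of $\Gamma$, their coefficients on $\mathcal A_j$ are
$$O(4^{k-2j})\ \text{ if }j\ge k+2,\qquad O\bigl(4^{-k}(1+|k-j|)\bigr)\ \text{ if }j\le k+1 .$$
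In either case the coefficients on $\mathcal A_j$ have $\ell^2$ norm at most $C2^{-|j-k|}$.

Let $Y_j$ be the sum over $k\le n$ of the absolute values of the contributions of $\mathcal A_j$ to these two forms. There are at most $2n$ variables $Y_j$. They are independent and satisfy $\|Y_j\|_{\psi_1}\le C$. So with probability at least $1-e^{-n}$,
$$\sum_{k=1}^n\bigl(|T_ku^x(x)|+|g_ku^x(x)-D_k(x)|\bigr)\le Cn.\tag{9}$$

Since $|\nabla\Gamma(y)|^2=(2\pi|y|)^{-2}+O(|y|^{-3})$, we have for $k+\ell\le n$
$$\mathbb E|D_k-D_{k+\ell}|^2=2\alpha\ell\log4+O(1),\qquad\mathbb E|D_k-D_{k+\ell}|^4\le C\ell^2 .$$
Let $\Psi(y)=\min(|y|^2/\ell,J)$. Choose first $J$ and then $\ell$ large, depending on $\delta$, so that $\mathbb E\Psi(D_k-D_{k+\ell})\ge2\alpha\log4-\delta$ and $\Psi$ is $\delta$-Lipschitz.

The increments $D_k-D_{k+\ell}$ are independent as $k$ runs through a residue class mod $\ell$. By Hoeffding's inequality, except with probability exponentially small in $n$,
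$$\sum_{k=1}^{n-\ell}\Psi\bigl(D_k(x)-D_{k+\ell}(x)\bigr)\ge(2\alpha\log4-2\delta)n.\tag{10}$$

Call $x$ *good* if (9) and (10) hold. A point is bad with probability at most $R^{-c_1}$, for some $c_1=c_1(\delta)\in(0,\delta/2]$. Goodness depends only on the fields within distance $r$.

Split $B$ into residue classes mod $2r+1$. Each class has at least $cR^{2\delta}$ points, and these are good independently. Hoeffding's inequality shows that w.o.p. every $B$ has at most $2R^{2-c_1}$ bad points. Also, w.o.p. $|\nabla u^x|\le\log^3L$ within distance $r$ of $x$, for all $x\in\Lambda$ and all $R$. The rest of the proof is deterministic on these events.

Take $\zeta<\min(c_1,\delta/J)$. Let $S'$ consist of the good points of $S$ at distance at least $2r$ from $B^c$. Then $|S'|\ge(1-\delta)|S|$.

For $x\in S'$, the function $U-u^x$ is harmonic within distance $r$ of $x$. Within distance $r/2$, its second differences are at most $CRr^{-2}\log^4L\le4^{-n}$. With $p(x)=\nabla(U-u^x)(x)$, (9) therefore gives
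$$\sum_{k=1}^n\bigl(|T_kU(x)|+|g_kU(x)-D_k(x)-p(x)|\bigr)\le Cn.\tag{11}$$

**Step 2: most scales are spread.** We use local entropy averages (compare [HS]). Let $X$ be uniform on $S'$, and write $\mathsf P,\mathsf E$ for its law and expectation. Call a grid square $Q$ *spread* if each of its 16 children contains at least $1/32$ of $S'\cap Q$. Let $\mathcal S_k$ be the event that $Q_k(X)$ is spread.

If $Q$ is not spread, then given $X\in Q$ the child containing $X$ has entropy at most $\log16-c_0$, where $c_0>0$ is absolute. The square $Q_n(X)$ takes at most $R^2/16^n$ values. The chain rule for entropy gives
$$(2-\zeta)\log R-1\le\log|S'|\le2\log R-c_0\sum_{k=1}^n\mathsf P(\mathcal S_k^c).$$
Therefore
$$\sum_{k=1}^n\mathsf P(\mathcal S_k^c)\le C\zeta n.\tag{12}$$

**Step 3: slopes cancel on spread squares.** We may assume $\|\nabla v\|^2\le2\alpha|S|\log R$, since otherwise there is nothing to prove. Lemma 6 and Cauchy–Schwarz then give $\sum_{k\le n}\mathsf E|T_kv(X)|\le Cn$. By (11), the same bound holds for $w=U+v$.

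Let $Q$ be a spread square of level $k$, and let $P=P_Qw$. For a suitable pair of opposite corner children, $|P(x)|+|P(y)|\ge4^k|\nabla P|/2$ whenever $x$ lies in one and $y$ in the other. On $S'\cap Q$ we have $w=0$, so $|P|=4^k|T_kw|$ there. Averaging over $x,y\in S'$ gives
$$|g_kw|\le64\,\mathsf E\bigl[|T_kw(X)|\ \big|\ X\in Q\bigr]\quad\text{on }Q .$$
Thus $\sum_{k\le n}\mathsf E[|g_kw(X)|;\mathcal S_k]\le Cn$. Put $E_k=g_kv+D_k+p$. By (11),
$$\sum_{k=1}^n\mathsf E\bigl[|E_k(X)|;\mathcal S_k\bigr]\le Cn.\tag{13}$$

**Step 4: conclusion.** We have
$$g_kv-g_{k+\ell}v=-(D_k-D_{k+\ell})+E_k-E_{k+\ell}.$$
The function $\Psi$ is even and $\delta$-Lipschitz, and takes values in $[0,J]$. Use the Lipschitz bound on $\mathcal S_k\cap\mathcal S_{k+\ell}$ and the bound $J$ elsewhere. Lemma 6, (10), (12) and (13) give
$$\frac{\|\nabla v\|^2}{|S'|}\ge\sum_{k=1}^{n-\ell}\mathsf E\,\Psi\bigl(g_kv(X)-g_{k+\ell}v(X)\bigr)\ge(2\alpha\log4-C\delta-CJ\zeta)\,n .$$
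Since $J\zeta<\delta$, it follows that $\|\nabla v\|^2\ge(2\alpha-C\delta)|S|\log R$. Choose $\delta$ small in terms of $\gamma$. ∎

**Corollary 7.** If $b<\beta<1$, there is $\zeta>0$ such that w.o.p. every square $B\subset\Lambda$ of side $R\ge L^\beta$ satisfies $\|z-h_B\|_\infty\le R^{1-\zeta/3}$.

*Proof.* Choose $\gamma>0$ with $(\alpha-2\gamma)\beta>\alpha b$, so that $\varepsilon\le R^{\alpha-2\gamma}$. Take $\zeta\le\gamma/2$ as in Proposition 5.

Consider the event that $U_B$ has oscillation at most $R\log^4L$ and that the conclusion of the proposition holds. It depends only on $(\eta,\phi|_{B^c})$, and it holds w.o.p. by Lemma 4 and Proposition 5. On this event, for $N\ge R^{2-\zeta}$,
$$\sum_{|S|=N}W(S)\le\bigl(eR^2/N\bigr)^N\varepsilon^NR^{-(\alpha-\gamma)N}\le(eR^{-\gamma/2})^N .$$
So w.o.p. $|A\cap B|\le R^{2-\zeta}$ for all these squares. Now apply (8). ∎

## 6. The upper bound in Theorem 3(a)

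Corollary 7 implies that $\phi$ locally differs from $u$ by a nearly affine function. We therefore count the near-zeros of $u$ plus an affine function. The next lemma combines Esseen's smoothing method [E] with local nondeterminism (compare [P]).

**Lemma 8.** Fix $n$. For distinct $y_1,\dots,y_n\in\Lambda$, put $d_j=\operatorname{dist}(y_j,\{y_1,\dots,y_{j-1}\}\cup\Lambda^c)$. For large $L$, all $\tau\ge\log^2L$ and all real $a_1,\dots,a_n$,
$$\mathbb P\bigl(|u(y_j)-a_j|\le\tau\text{ for all }j\bigr)\le C_n\prod_j\frac\tau{d_j}.$$

*Proof.* Put $G_j=G(y_j,\cdot)$, and let $\chi$ be the characteristic function of $\eta_0$. Majorize $1_{[-1,1]}(t)$ by $8t^{-2}\sin^2(t/2)$, whose Fourier transform is bounded and supported in $[-1,1]$. The probability is then at most
$$C^n\tau^n\int_{|\xi|_\infty\le1/\tau}\prod_x\Big|\chi\Big(\sum_j\xi_jG_j(x)\Big)\Big|\,d\xi .$$
The arguments of $\chi$ are $O(n/\log L)$, and $|\chi(t)|\le e^{-\sigma^2t^2/4}$ near $0$. Gaussian integration bounds the last expression by
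$$C_n\tau^n\det(G_i\cdot G_j)^{-1/2}=C_n\prod_j\frac{\tau}{\operatorname{dist}(G_j,\operatorname{span}\{G_i:i<j\})}.$$

Take a bump function $f$ with $f(y_j)=1$, supported in $\{|x-y_j|<d_j\}$, and with $\|\Delta f\|\le C/d_j$. For $i\le j$ we have $G_i\cdot(-\Delta f)=f(y_i)=\delta_{ij}$. So the $j$-th distance is at least $d_j/C$. ∎

The upper bound is trivial for $b\ge1$. Let $b<\beta<1$, take $\zeta$ from Corollary 7, and fix $0<\kappa<\beta\zeta/6$. Put $K=\lfloor L^\kappa\rfloor$. Use nested grids of squares with sides $t_i=\lceil L^\beta\rceil K^i$, and let $M_i$ be the number of $t_i$-squares meeting $A$.

Write $t=t_i\le L$. Call a grid square $Q$ of side $Kt$ *interior* if its $K^2t$-neighbourhood $B$, in the sup norm, lies in $\Lambda$.

**Claim.** W.o.p., every interior square has at most $KL^{\kappa^2}$ children meeting $A$.

*Proof.* The side $R$ of $B$ is of order $K^2t$. By Corollary 7 and the choice of $\kappa$, we have $|z-h_B|\le t$.

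By Lemma 4, $h_B$ has oscillation at most $CR\log^3L$ on $B$. So its second differences on $Q$ are at most $CR^{-1}\log^3L$. Hence on $Q$ it is within $Ct\log^3L$ of an affine function $P$. The coefficients of $P$ are polynomially bounded. Rounding them to multiples of $1/L$, we may take $P$ from a deterministic family of $L^C$ functions.

If a child of $Q$ meets $A$, then $|\phi(y)|\le Ct\log^3L$ at its lower left corner $y$, by Lemma 4. Therefore
$$|u(y)+P(y)|\le\tau:=t\log^4L .$$

For fixed $Q$ and $P$, let $N$ be the number of the $K^2$ corners satisfying this inequality. For any corner $y'$ we have $\sum_{y\ne y'}t/|y-y'|\le CK$. Also $\sum_yt/\operatorname{dist}(y,\Lambda^c)\le1$. Summing Lemma 8 successively over $y_n,\dots,y_1$ gives
$$\mathbb E[N(N-1)\cdots(N-n+1)]\le C_n(K\log^4L)^n .$$
Since $n$ is arbitrary, $N\le KL^{\kappa^2}$ w.o.p. A union bound over $i$, $Q$ and $P$ proves the claim. ∎

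At most $CK^2L/t_i$ squares of side $t_i$ meet $\Lambda$ and have a parent that is not interior. So $\rho_i=M_it_i/L$ satisfies
$$\rho_i\le L^{\kappa^2}\rho_{i+1}+CK^2 .$$
The first index $i_*$ with $t_{i_*}>L$ is at most $1/\kappa+1$, and $\rho_{i_*}\le CK$. Iterating gives $\rho_0\le L^{4\kappa}$. Hence w.o.p.
$$|A|\le M_0t_0^2\le2L^{1+\beta+4\kappa}.$$
Letting $\kappa\downarrow0$ and then $\beta\downarrow b$ proves $|A|\le L^{1+b+o(1)}$.

## 7. End of the proof of Theorem 3

In this section $B=\Lambda$, so $h_B=0$ and $U_B=u$.

### The lower bound in (a)

We pin squares near the boundary at places where the slope of $u$ is small. Let $b'=0$ if $b=0$, and otherwise take $0<b'<\min(b,1)$. Put $s=\lfloor L^{b'}\rfloor$ and fix $\theta\in(0,\frac12)$.

Along the middle half of the bottom side, place of order $L/s$ squares $Q_i$ of side $s$. Put them at distance $2s$ from $\Lambda^c$, with gaps of $5s$ between them, and pick $x_i\in Q_i$. Define
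$$\chi_i=\bigl(1-\operatorname{dist}_\infty(\cdot,Q_i)/(\theta s)\bigr)_+,\qquad\|f\|_i=\|\nabla(\chi_if)\| .$$
For a union $S$ of these squares, $-\sum_{Q_i\subset S}\chi_iu$ is a competitor for $v_S$. So (7) gives
$$\sum_SW(S)\ge\prod_i\Big(1+\bigl(c\varepsilon/\sqrt{\log L}\bigr)^{s^2}e^{-\|u\|_i^2/2}\Big).\tag{14}$$

**Claim.** With probability tending to one, at least $c_\theta L/s$ indices $i$ satisfy
$$\tfrac12\|u\|_i^2\le(\alpha b'+C\theta)s^2\log L .$$

*Proof.* For each $i$, write $u=u^1+u^2+u^3$. The three parts are generated by the fields whose distance from $x_i$ lies in $[0,20s]$, in $(20s,L/\log L]$, and beyond. We use the Green function estimates of Section 4 within distance $10s$ of $x_i$. Each part vanishes on the bottom boundary, so its values in this region are sums of $O(s)$ gradients.

*Near part.* On the support of $\chi_i$ we have $\mathbb E|\nabla u^1|^2\le2\alpha\log s+C$. Comparison with the half-plane Green function gives $\mathbb E(u^1)^2\le Cs^2$. Hence
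$$\mathbb E\|u^1\|_i^2\le(1+C\theta)\,2\alpha s^2\log s+C_\theta s^2 .$$
By Markov's inequality, $\|u^1\|_i^2\le(2\alpha b'+C\theta)s^2\log L$ with probability at least $\theta/2$.

*Middle part.* The second differences of $u^2$ have $L^2(\mathbb P)$ norm at most $C/s$. So $\|u^2\|_i\le C_\theta s(|\nabla u^2(x_i)|+Y_i)$, with $\mathbb EY_i^2\le C$.

The linear form $\nabla u^2(x_i)/\sqrt{\log L}$ has bounded covariance and uniformly small coefficients. By Lindeberg's theorem, all its subsequential limits are centered Gaussians, possibly degenerate, with bounded covariance. Thus $\|u^2\|_i\le\theta s\sqrt{\log L}$ with probability at least $c_\theta$, uniformly in $i$.

The near and middle events are independent, and they involve only fields within distance $L/\log L$ of $x_i$. So the fraction of indices for which both occur has mean at least $c_\theta$ and variance $O(1/\log L)$.

*Far part.* We have $\mathbb E|\nabla u^3|^2\le C\log\log L$, and so $\mathbb E\|u^3\|_i^2\le C_\theta s^2\log\log L$. The fraction of indices with $\|u^3\|_i>\theta s\sqrt{\log L}$ therefore tends to zero in probability.

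The triangle inequality for $\|\cdot\|_i$ proves the claim. ∎

If $b>0$, take $\theta$ with $C\theta<\alpha(b-b')$. Each index in the claim then contributes a factor of at least $e^{s^2}$ to (14), so $\log\sum_SW(S)\ge c_\theta Ls$.

If $b=0$, each such factor is at least $1+L^{-C\theta}$, so $\log\sum_SW(S)\ge c_\theta L^{1-C\theta}$.

For $N\ge1$, (7) gives
$$\mu^\eta_\varepsilon(|A|\le N)\le L^{CN}\Big/\sum_SW(S).$$
Let $b'\uparrow\min(b,1)$ in the first case and $\theta\downarrow0$ in the second. This gives $|A|\ge L^{1+\min(b,1)-o(1)}$ and completes the proof of (a).

### Part (b) and the scaling limit

Part (b) follows from (a) and (8) with $B=\Lambda$. Its error is $o(L)$, so it remains to find the scaling limit of $u$.

Expand $u$ in the eigenfunctions $e_{jk}$. By Lindeberg's theorem, finitely many coefficients $\eta\cdot e_{jk}$ converge jointly to independent $N(0,\sigma^2)$ variables. The modes with $j^2+k^2>n^2$ contribute at most $Cn^{-2}$ to the variance of $u(x)/L$. So the finite-dimensional distributions converge to those of the sine series of $\sigma(-\Delta_{\rm Dir})^{-1}\dot W$.

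The same expansion gives $\|G(x,\cdot)-G(y,\cdot)\|^2\le CL|x-y|$. Hence, for every $p$,
$$\mathbb E\,\bigl|(u(x)-u(y))/L\bigr|^p\le C_p(|x-y|/L)^{p/2}.$$
Kolmogorov's criterion gives tightness.

### Part (c)

Fix $\gamma>0$. The variable $I(\Lambda)=\frac12\eta\cdot G\eta$ has mean $(\alpha+o(1))|\Lambda|\log L$ and variance at most $C\operatorname{tr}G^2\le CL^4$. Proposition 5 applies to $U=u$, by Lemma 4. So with probability tending to one,
$$I(\Lambda)\le(\alpha+\gamma)|\Lambda|\log L,\qquad I(S)\ge(\alpha|S|-\gamma|\Lambda|)\log L\quad\text{for all }S\subset\Lambda .$$
For sets too small for the proposition, the second bound holds because its right side is negative. By (7),
$$\frac{W(S)}{W(\Lambda)}\le(C\log L)^{|\Lambda|}\,L^{-(\alpha(b-1)+o(1))|\Lambda\setminus S|+2\gamma|\Lambda|}.$$
Given $\theta>0$, choose $\gamma<\alpha(b-1)\theta/3$. There are at most $2^{|\Lambda|}$ sets with $|\Lambda\setminus S|\ge\theta|\Lambda|$, and the sum of the last bound over them tends to zero. This proves (c) and completes the proof of Theorem 3. ∎
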